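\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ep}{\epsilon}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mx}{Max}

\title{Calogero-Moser spaces which are not Marsden-Weinstein reductions}
\author{Claude}
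\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Calogero-Moser spaces of symmetric groups and wreath products are
Marsden-Weinstein reductions. We prove the converse for irreducible
symplectic reflection groups in dimension at least $18$. For every other
such group the generic Calogero-Moser space cannot be embedded, even
formally locally, as a Poisson subvariety of a reduction of a smooth
symplectic variety by a reductive group. The bound $18$ is sharp. In the
course of the proof we determine the symplectic leaves and singularities
of these spaces. We also show that the Calogero-Moser systems of types
$D$, $E$ and $H$ admit no Kazhdan-Kostant-Sternberg construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Kazhdan, Kostant and Sternberg obtained the phase space of the
Calogero-Moser system by Marsden-Weinstein reduction from pairs of
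matrices, \cite{KKS}. Etingof and Ginzburg attached to every symplectic
reflection group $G\subset \mathrm{Sp}(V)$ a family of Poisson
deformations $X_\bc(G)$ of $V/G$ which generalises this phase space,
\cite{EG}. For wreath products the varieties $X_\bc(G)$ are again
reductions. This was proved in \cite{EG} for generic $\bc$ and by Martino
for all $\bc$, \cite{M}, and it is the basis for the computation of their
symplectic leaves and singularities, \cite{M,BMS}.

It is natural to look for such a description for the other groups,
perhaps with the quiver replaced by some other Hamiltonian action.
Non-existence of a symplectic resolution, \cite{BS}, is no obstacle in
itself: $V/G$ is a reduction by a finite group, and many reductions by
connected groups have no symplectic resolution. We show that in large
rank there is nevertheless no such description, and that the obstruction
is local.

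\subsection{}\label{defs}
We work over $\C$. Let $K$ be a reductive group, not necessarily
connected, acting on a smooth affine symplectic variety $M$ with
equivariant moment map $\mu$. A \emph{Marsden-Weinstein reduction} is a
Poisson variety $\mu^{-1}(\mathcal L)\git K$, with its reduced structure,
where $\mathcal L$ is a closed coadjoint orbit.

\begin{defn}
A Poisson variety $X$ is \emph{of reduction type at} $x$ if
$\hat{\mathcal O}_{X,x}$ is a Poisson quotient of a completed local ring
of some Marsden-Weinstein reduction. It is \emph{locally of reduction
type} if this holds at every point.
\end{defn}

This is a weak requirement. The data $M$, $K$ and $\mathcal L$ may vary
with $x$, and nothing is assumed about flatness of $\mu$ or about
stabilisers. It holds for reductions taken with a stability condition,
and for irreducible components and leaf closures in reductions.

\subsection{}\label{A}
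Our main result is a converse to Martino's theorem. Irreducible will
always mean symplectically irreducible.

\begin{thm}
Let $G\subset\mathrm{Sp}(V)$ be an irreducible symplectic reflection
group with $\dim V=2n\geq 18$. The following are equivalent.
\begin{enumerate}
\item $G$ is a wreath product $\Gamma_n=S_n\ltimes\Gamma^n$ with
$\Gamma\subset\mathrm{SL}(2,\C)$, or $G=S_{n+1}$ acting on two copies of
its reflection representation.
\item $X_\bc(G)$ is a Marsden-Weinstein reduction for every $\bc$.
\item $X_\bc(G)$ is locally of reduction type for a Zariski dense set of
parameters $\bc$.
\end{enumerate}
\end{thm}

The bound is sharp. For $\bc\neq0$ the Calogero-Moser space of the Weyl
group $D_n$ is locally of reduction type exactly when $n\leq 8$, see
\ref{typeD}.

\subsection{}\label{B}
The proof requires a description of the singularities of $X_\bc(G)$. By
the classification of Shephard-Todd and Cohen, see \cite{Co} and
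\cite[Section 3]{BRS}, an irreducible group with $\dim V\geq18$ is either
$S_{n+1}$ or
\[
G_n(\Gamma,\Delta)=\{\sigma\cdot(\gamma_1,\dots,\gamma_n)\in\Gamma_n:\
\gamma_1\cdots\gamma_n\in\Delta\},\qquad
[\Gamma,\Gamma]\leq\Delta\leq\Gamma .
\]
Put $A=\Gamma/\Delta$. A parameter $\bc$ determines a subsystem $\Phi$ of
the root system which the McKay correspondence assigns to $\Gamma$, see
\ref{roots}. Let $\Phi_s$ be its irreducible components and $\theta_s$
their highest roots. For $\eta=\sum_s\eta_s\in\Z\Phi$ put
$q(\eta)=\frac12(\eta,\eta)$. If $\eta_s$ is dominant, we write
$\cZ(\eta_s)$ for the affine Nakajima quiver variety attached to the zero
weight space of the representation with highest weight $\eta_s$.

\begin{thm}
Let $G=G_n(\Gamma,\Delta)$ with $n\geq3$, and let $\bc$ be generic.
\begin{enumerate}
\item Each $\Phi_s$ has type $A_{r_s-1}$ for some $r_s\geq2$, and
determines a cyclic subgroup $A_s\leq A$ of order $r_s$. The $A_s$
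generate $A$.
\item $X_\bc(G)$ is partitioned into nonempty strata indexed by the
dominant $\eta\in\Z\Phi$ with $q(\eta)\leq n$. At each point of the
stratum $\eta$ it is analytically Poisson isomorphic to
\[
\C^{2n-2q(\eta)}\times\Big(\prod_{\eta_s\neq0}\tZ(\eta_s)\Big)\Big/N_\eta,
\qquad N_\eta=\ker\Big(\prod_{\eta_s\neq0}A_s\to A\Big).
\]
Here $\tZ(\eta_s)$ is the unique connected normal cyclic cover of
$\cZ(\eta_s)$ of degree $r_s$ which is \'etale over the smooth locus.
\item Call $\eta$ essential if there is no $s$ with $\eta_s=\theta_s$ and
$A_s\cap\langle A_t:t\neq s,\ \eta_t\neq0\rangle=1$. The closures of the
symplectic leaves are the closures of the components of the essential
strata. The stratum $\eta$ is irreducible of dimension $2n-2q(\eta)$ if
$q(\eta)<n$, and consists of $|A/\langle A_s:\eta_s\neq0\rangle|$ points
if $q(\eta)=n$.
\end{enumerate}
\end{thm}

The leaves in type $D$ were found by Bellamy and Thiel, \cite{BT}. Leaves
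and slices for wreath products are due to Martino \cite{M} and to
Bellamy, Maksimau and Schedler \cite{BMS}. The idea of viewing $X_\bc(G)$
as a cover of a quiver variety is used for dihedral groups in
\cite{BBFJLS}, where the problem of finding the singularities for the
groups $G(m,p,n)$ is also raised.

\subsection{}
The obstruction is Theorem \ref{criterion}. It starts from a fact which
is folklore in gauge theory: the quadratic functions on a linear
reduction form a quotient of a sum of classical Lie algebras. That fact
does not suffice here, because our singularities have classical symmetry.
We use in addition that a function of large weight must vanish to high
order. On $\tZ(3\theta_s)$ we find two functions which would each have to
vanish to order at least $6$, and whose product would have to vanish to
order exactly $6$.

\subsection{}\label{C}
We have not settled the local question in dimension at most $16$. In
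particular it remains open for $F_4$, $E_6$, $E_7$ and $E_8$. For type
$E$ we can, however, answer the question in its classical form.

Let $W$ be a finite Coxeter group with reflection representation $\h$.
The functions on $X_\bc(W)$ include the algebra $\C[\h]^W$ and the
Calogero-Moser Hamiltonian $\mathsf H$. Let $U$ be an orthogonal
representation of a reductive group $K$, and let $S$ be a smooth affine
symplectic variety with a Hamiltonian $K$-action, such as a closed
coadjoint orbit. A \emph{Kazhdan-Kostant-Sternberg construction} is a
Poisson isomorphism between $X_\bc(W)$ and the reduction at $0$ of some
$T^*U\times S$ which identifies $\C[\h]^W$ with $\C[U]^K$ as graded
algebras, and $\mathsf H$ with the kinetic energy $(p,p)$. Such
constructions exist in types $A$ and $B$, \cite{KKS,OP}.

\begin{thm}
Let $W$ have type $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$,
and let $\bc\neq0$. Then $X_\bc(W)$ has no Kazhdan-Kostant-Sternberg
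construction.
\end{thm}

For constructions starting from a symmetric space, the scarcity of
spinless reductions is well known, see \cite{FP}. Our proof uses Dadok's
theorem \cite{Da} to reduce an arbitrary $U$ to that situation.

\subsection{}
Section \ref{cones} contains two lemmas on completions of graded Poisson
algebras, from which we derive the obstruction in Section \ref{moment}.
It is applied to one explicit singularity in Section \ref{cover}. Section
\ref{quivers} collects what we need about quivers, and Theorems \ref{B}
and \ref{A} are proved in Section \ref{sra}. Section \ref{systems} proves
Theorem \ref{C} and is independent of the rest. Examples are given in
Section \ref{examples}.

\section{Poisson cones}\label{cones}

\subsection{Definition}
A \emph{Poisson cone} is a finitely generated graded Poisson domain
$B=\bigoplus_{i\geq0}B_i$ such that
\begin{enumerate}
\item $B_0=\C$, $B_1=0$ and the bracket has degree $-2$;
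\item the Poisson centre of $B$ is $\C$;
\item the Lie algebra $B_2$ acts semisimply on $B$.
\end{enumerate}
We write $\hat B=\prod_i B_i$ and $\ad b=\{b,-\}$. A complete Poisson
algebra can be the completion of a cone in many ways, and we need to
compare these.

\subsection{Removing a smooth factor}\label{cancel}
The first lemma is the uniqueness part of Weinstein's splitting theorem
in our setting.

\begin{lem}
Let $B,C$ be Poisson cones and $E,E'$ symplectic vector spaces. If
$\C[[E]]\hat\otimes\hat B\cong\C[[E']]\hat\otimes\hat C$ as Poisson
algebras, then $\hat B\cong\hat C$ as Poisson algebras.
\end{lem}

\begin{proof}
The rank of the bracket at the closed point shows that
$\dim E=\dim E'$. Grade the left hand side with $E^*$ in degree one. Let
$u_i$ be the images of a Darboux basis of $E'^*$. Their degree one terms
$z_i$ form a Darboux basis of $E^*$.

Suppose that $u_i=z_i+t_i+\cdots$, with $t_i$ of degree $k\geq2$. The
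brackets $\{u_i,u_j\}$ are constant, so $\{z_i,t_j\}=\{z_j,t_i\}$. By the
Poincar\'e lemma $t_i=\{h,z_i\}$ for some $h$ of degree $k+1$, and
$\exp(-\ad h)$ removes the $t_i$. The product of these automorphisms over
all $k$ converges, so we may assume that $u_i=z_i$. Now $\hat B$ and
$\hat C$ both equal the Poisson centraliser of the $z_i$.
\end{proof}

\subsection{Quadratic functions}\label{levi}

\begin{lem}
If $B$ and $C$ are Poisson cones with $\hat B\cong\hat C$, then some
Poisson isomorphism $\hat B\cong\hat C$ maps $B_2$ onto $C_2$.
\end{lem}

\begin{proof}
Identify the two completions and let $\mathfrak m=\hat B_{\geq2}$ be the
maximal ideal. The Lie algebra $C_2\subset\mathfrak m$ acts semisimply on
$\hat B/\mathfrak m^N$, and hence on its quotient
$\hat B/\hat B_{\geq N}$, for every $N$.

Suppose that $C_2\subset B_2+\hat B_{\geq k}$ with $k\geq3$. Let
$\psi(c)\in B_k$ be the degree $k$ term of $c\in C_2$. Then $\psi$ is a
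$1$-cocycle, where $C_2$ acts on $B_k$ through its degree two terms. Let
$\mathsf e$ be the Euler derivation of $B$. By (2) we can choose $N$ so
large that $\ad B_k$ acts faithfully on $\hat B/\hat B_{\geq N}$. The
$C_2$-module $\mathrm{End}(\hat B/\hat B_{\geq N})$ is semisimple, and it
has the subquotient
\[
(\C\mathsf e+\ad\hat B_{\geq k})/\ad\hat B_{>k}.
\]
Since $[\ad c,\mathsf e]\equiv(2-k)\ad\psi(c)$, this is an extension of
the trivial module by $B_k$ with class $(2-k)[\psi]$. Thus $\psi$ is a
coboundary, and some $\exp(\ad b)$ with $b\in B_k$ moves $C_2$ into
$B_2+\hat B_{\geq k+1}$.

In the limit we obtain an automorphism which moves $C_2$ into $B_2$. By
symmetry $\dim B_2\leq\dim C_2$, so the image is all of $B_2$.
\end{proof}

\section{The moment map}\label{moment}

\subsection{Local models}\label{models}
We use two known facts about an arbitrary Marsden-Weinstein reduction.
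\begin{enumerate}
\item[(a)] Near any point it is analytically Poisson isomorphic to a
neighbourhood of the origin in $\mu_T^{-1}(0)\git H$, where $T$ is a
symplectic representation of a reductive group $H$ and $\mu_T$ is the
quadratic moment map. This is the shifting trick followed by the
symplectic slice theorem, \cite{L1}.
\item[(b)] It has finitely many symplectic leaves. These are the
connected components of the orbit type strata, see \cite{L2} and compare
\cite[Section 4]{M}.
\end{enumerate}

\begin{prop}
Let $B$ be a Poisson cone and $E$ a symplectic vector space, and suppose
that $E\times\mx B$ is of reduction type at the origin. Then there are a
symplectic representation $T'$ of a reductive group $H$ with $T'^H=0$,
and a graded Poisson quotient $C$ of $\C[T']^H$, such that $C$ is a
Poisson cone and $\hat B\cong\hat C$.
\end{prop}

\begin{proof}
By (a) we have $\C[[E]]\hat\otimes\hat B\cong\hat R/P$, where
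$R=\C[\mu_T^{-1}(0)]^H$ and $P$ is a Poisson prime. The zero set of the
Poisson prime $\mathfrak p=P\cap R$ is a union of leaves, so by (b) it is
the closure of one leaf. Dilations permute the finitely many leaves and
hence preserve each of them. Thus $\mathfrak p$ is graded.

The domain $R/\mathfrak p$ is generically symplectic. Its Euler
derivation therefore satisfies $f\mathsf e=\sum a_i\ad b_i$ for some
$f,a_i,b_i\in R/\mathfrak p$ with $f\neq0$. This identity persists in
$\hat R/\mathfrak p\hat R$. Since $P$ is a Poisson prime and $f\notin P$,
we get $\mathsf e(P)\subset P$. So $P$ contains the homogeneous
components of its elements, and $P=\mathfrak p\hat R$.

Write $T=T^H\oplus T'$. Then $R=\C[T^H]\otimes R'$ with $R'$ a quotient
of $\C[T']^H$, and every Poisson ideal of $R$ is extended from $R'$.
Hence $R/\mathfrak p=\C[T^H]\otimes C$ for a graded Poisson quotient $C$
of $\C[T']^H$. We have $C_1=0$, and $C$ is generically symplectic. The
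Lie algebra $\C[T']^H_2=\fsp(T')^H$ acts semisimply on $T'$, and so on
$C$. Thus $C$ is a Poisson cone and Lemma \ref{cancel} applies.
\end{proof}

\subsection{The obstruction}\label{criterion}
By a \emph{classical} Lie algebra we mean a direct sum of algebras
$\gl_k$, $\so_k$ and $\fsp_{2k}$, each given with its defining
representation. A Cartan subalgebra then has standard coordinates
$\varepsilon_i$, in which the weights of the defining representations and
their duals are $\pm\varepsilon_i$ and possibly $0$. We call
$\chi=\sum m_i\varepsilon_i$ \emph{integral} if all $m_i\in\Z$, and we
put $|\chi|=\sum|m_i|$.

\begin{thm}
Let $B$ be a Poisson cone and $E$ a symplectic vector space, and suppose
that $E\times\mx B$ is of reduction type at the origin. Then there are a
classical Lie algebra $\f$, a surjective homomorphism $\f\to B_2$ and a
valuation $v:B\setminus\{0\}\to\N$ with the following properties.
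\begin{enumerate}
\item $v(b)=2m$ for every nonzero $b$ in the span of products of $m$
elements of $B_2$.
\item If $b\in B$ has weight $\chi$ for a Cartan subalgebra of $\f$, then
$\chi$ is integral and $v(b)\geq|\chi|$.
\item $v$ is constant on the nonzero elements of each simple
$\f$-submodule of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T'$, $H$ and $C$ from Proposition \ref{models}, and put
$\f=\fsp(T')^H$. Decompose $T'$ into $H$-isotypic components. By Schur's
lemma $\f$ is classical, and $T'$ is a direct sum of defining
representations of its summands and their duals. Hence every weight
$\chi$ of $\f$ on $\C[T']_d$, and so on $C_d$, is integral and satisfies
$|\chi|\leq d$.

By Lemma \ref{levi} we can identify $\hat B$ with $\hat C$ so that
$B_2=C_2$. This gives the surjection $\f\to B_2$. Let $v(b)$ be the least
degree of a nonzero component of $b$ in $\hat C=\prod C_d$. This is a
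valuation because $C$ is a domain, and (1) is clear. The action of $\f$
preserves each $C_d$. Hence all components of a weight vector have the
same weight, which gives (2). Also each $B\cap\hat C_{\geq d}$ is a
submodule, which gives (3).
\end{proof}

The valuation $v$ need not be the one defined by the grading of $B$.

\section{A cyclic cover of a quiver variety}\label{cover}

\subsection{The variety}\label{chain}
Fix $r\geq2$ and vector spaces $V_0,\dots,V_r$ of dimension $3$. Consider
linear maps $a_i:V_{i-1}\to V_i$ and $b_i:V_i\to V_{i-1}$, for
$1\leq i\leq r$, such that
\[
a_ib_i=b_{i+1}a_{i+1}\qquad(1\leq i\leq r-1).
\]
Let $\cZ$ be the quotient of this set by
$\prod_{i=1}^{r-1}\mathrm{GL}(V_i)$. It is the quiver variety
$\cZ(3\theta)$ of type $A_{r-1}$, framed by $V_0$ and $V_r$. It is
irreducible and normal, \cite{CB1,CB2}. Put
\[
\xi=b_1a_1,\qquad \xi'=a_rb_r,\qquad g=a_r\cdots a_1,\qquad
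h=b_1\cdots b_r .
\]
The ring $\C[\cZ]$ is generated by traces of cycles and entries of paths
between framing vertices. By the relations it is generated by the entries
of $\xi,\xi',g,h$, which have degrees $2,2,r,r$. The relations also give
$hg=\xi^r$ and $g\xi=\xi'g$.

On the open set $\cZ^\circ$ where $\det g\neq0$ we can normalise
$a_1,\dots,a_{r-1}$ to be identity matrices. Thus $(g,\xi)$ identifies
$\cZ^\circ$ with $\mathrm{GL}_3\times\gl_3$, and $\pi_1(\cZ^\circ)=\Z$.
So $\cZ^\circ$ has a unique connected \'etale cover of degree $r$, which
is obtained by adjoining a function $x$ with $x^r=\det g$.

Let $B$ be the integral closure of $\C[\cZ]$ in $\C(\cZ)(x)$. The bracket
and the grading extend to $\C[\cZ^\circ][x]$, with $\deg x=3$. In
\ref{proofA} we shall see that $\mx B$ is a transverse slice in a
Calogero-Moser space. We use $B$ only in that situation, so we take it as
given that $B$ is closed under the bracket.

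The function $y=\det\xi/x$ satisfies $y^r=\det h$. Hence $x,y\in B$ and
\begin{equation}\label{xy}
xy=\det\xi .
\end{equation}

\subsection{Functions of small degree}\label{small}

\begin{lem}
$B$ is a Poisson cone. Its degree two part is
$\fsl(V_0)\oplus\fsl(V_r)\oplus\C\tr\xi$ if $r\geq3$, and is
$\fsl(V_0\oplus V_r)$ if $r=2$.
\end{lem}

\begin{proof}
Write weights of the diagonal matrices in $\gl(V_0)\oplus\gl(V_r)$ as
pairs $(\kappa,\kappa')$ of triples. Choose signs so that the entries of
$g$ have weights $(\ep_i,-\ep_j)$. Every weight which occurs satisfies
$\sum\kappa_i=-\sum\kappa'_i$, and we call this number $t$. Put
\[
\|(\kappa,\kappa')\|=\sum_i|\kappa_i|+\sum_i|\kappa'_i|+(r-2)|t| .
\]
Each generator of $\C[\cZ]$ has degree at least the norm of its weight.
By the triangle inequality, the same holds for every homogeneous weight
vector in $\C[\cZ]$.

The algebra $B$ is spanned by homogeneous weight vectors lying in
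$\C[\cZ^\circ]x^j$ for some $0\leq j<r$. The $r$th power of such a vector
$b$ lies in $\C[\cZ]$, so the inequality holds for $b$ as well.

Suppose that $j\neq0$. The weight of $x$ is $\frac1r(1,1,1;-1,-1,-1)$, so
the weight of $b$ has all $\kappa_i\in\frac jr+\Z$ and all
$\kappa'_i\in-\frac jr+\Z$. If the entries of $\kappa$, or those of
$\kappa'$, all have the same sign, then $|t|\geq3/r$ and
$\deg b\geq r|t|\geq3$. Otherwise $\kappa$ has an entry at least $j/r$,
an entry at most $j/r-1$ and a third nonzero entry. So
$\sum|\kappa_i|>1$, and likewise $\sum|\kappa_i'|>1$. In both cases
$\deg b>2$.

Thus $B$ and $\C[\cZ]$ agree in degrees at most two. For $r\geq3$ the
degree two part is spanned by the entries of the moment maps $\xi$ and
$\xi'$. Restriction to $\cZ^\circ$ shows that the only linear relation is
$\tr\xi=\tr\xi'$. For $r=2$ it is spanned by the entries of the moment
map for $\mathrm{GL}(V_0\oplus V_r)$, which is traceless and nonzero.

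The element $\tr\xi$ acts on a weight vector by $t$, up to a fixed sign.
So $B_2$ acts semisimply. The Poisson centre is $\C$ because $\cZ^\circ$
is symplectic.
\end{proof}

\subsection{}\label{bad}

\begin{prop}
For no symplectic vector space $E$ is $E\times\mx B$ of reduction type at
the origin.
\end{prop}

\begin{proof}
Suppose otherwise, and take $\f$ and $v$ from Theorem \ref{criterion}.
Let $\mathfrak s=\fsl(V_0)\oplus\fsl(V_r)$. By Lemma \ref{small} the
centraliser of $\mathfrak s$ in $B_2$ is spanned by the element
$z=\pm\tr\xi$ which acts on weight vectors by $t$.

Every simple ideal of $B_2$ is the isomorphic image of a simple ideal of
$\f$. Neither $\fsl_3$ nor $\fsl_6$ is an ideal of an orthogonal or
symplectic Lie algebra. So these ideals come from two summands $\gl_3$ of
$\f$ if $r\geq3$, and from one summand $\gl_6$ if $r=2$. In either case
$\f$ contains a block diagonal subalgebra $\gl_3\oplus\gl_3$ whose two
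derived algebras map isomorphically onto $\fsl(V_0)$ and $\fsl(V_r)$.
Choose a Cartan subalgebra of $\f$ which contains its diagonal matrices.
It maps into $\mathfrak s\oplus\C z$, so $x$ and $y$ are weight vectors.

Let $z_1,z_2$ be the identity matrices in the two copies of $\gl_3$.
Their images centralise $\mathfrak s$, so they equal $\tau_1z$ and
$\tau_2z$ for some scalars $\tau_i$. For each copy of $\fsl_3$, the
entries of $g$ span a sum of nontrivial three-dimensional modules, on
which $z_i$ acts by $\tau_i$. Integrality of weights gives
$\tau_i\equiv\pm1\pmod 3$. In particular $\tau_i\neq0$.

The function $x$ is killed by $\mathfrak s$, and $z_i$ acts on it by
$3\tau_i/r\neq0$. Its weight on the $i$th copy of $\gl_3$ is therefore
$(m_i,m_i,m_i)$, where $m_i$ is a nonzero integer. By Theorem
\ref{criterion}(2) we have $v(x)\geq6$. The weight of $y$ is the negative
of that of $x$, so $v(y)\geq6$. But $\det\xi$ is a nonzero homogeneous
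cubic in elements of $B_2$. So (\ref{xy}) and Theorem \ref{criterion}(1)
give
\[
6=v(\det\xi)=v(x)+v(y)\geq12,
\]
a contradiction.
\end{proof}

\section{Deformed preprojective algebras}\label{quivers}

\subsection{Roots}\label{roots}
We follow the notation of \cite{CB1,M}. Let $\Gamma\neq1$ be a finite
subgroup of $\mathrm{SL}(2,\C)$. Its McKay graph has extending vertex $0$
and minimal imaginary root $\delta$. Join a new vertex $\infty$ to $0$ by
one edge and put $\alpha=\ep_\infty+n\delta$. Write $(-,-)$ for the
symmetric bilinear form of this graph, and put
$p(\beta)=1-\frac12(\beta,\beta)$.

For $\lambda\cdot\alpha=0$, the reduction $\cN=\cN(\lambda,\alpha)$
parametrises semisimple modules of dimension $\alpha$ over the deformed
preprojective algebra $\Pi_\lambda$. By \cite[Theorems 1.2 and 1.3]{CB1},
there is a simple module of dimension $\beta$ if and only if $\beta$ is a
positive root with $\lambda\cdot\beta=0$ and
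$p(\beta)>\sum p(\beta^{(i)})$ for every proper decomposition of $\beta$
into such roots. The representation type strata are irreducible, and by
\cite{M} they are the symplectic leaves.

We assume throughout this section that
\begin{equation}\label{generic}
\lambda\cdot\beta\neq0\quad\text{whenever }0<\beta\leq n\delta
\text{ and }\beta_0\neq0 .
\end{equation}
Let $\Phi$ be the set of roots $\beta$ of the finite Dynkin diagram with
$\lambda\cdot\beta=0$. Let $\gamma_j$ be its simple roots.

\subsection{Symplectic leaves}\label{leaves}
The following is a case of the results of \cite{BMS}. We include the
short proof.

\begin{prop}
The leaves $\cR_\eta$ of $\cN$ are indexed by the dominant
$\eta=\sum v_j\gamma_j\in\Z\Phi$ with $q(\eta)\leq n$. A module in
$\cR_\eta$ is the sum of a simple module of dimension $\alpha-\eta$ and
$v_j$ copies of the simple module of dimension $\gamma_j$ for each $j$.
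The leaf $\cR_\eta$ has dimension $2n-2q(\eta)$, and it lies in the
closure of $\cR_{\eta'}$ if $\eta-\eta'\in\N\Phi^+$.
\end{prop}

\begin{proof}
By (\ref{generic}), the positive roots $\beta\leq\alpha$ with
$\beta_\infty=0$ and $\lambda\cdot\beta=0$ form $\Phi^+$. They are real,
so the dimension vectors of simple modules among them are the $\gamma_j$.
The remaining summand of a semisimple module has dimension $\alpha-\eta$
with $\eta\in\N\Phi^+$.

Since $(\alpha,\eta)=0$ we have $p(\alpha-\eta)=n-q(\eta)$, which must be
nonnegative. Conversely, suppose that $q(\eta)\leq n$. A translation in
the affine Weyl group carries the root $\ep_\infty+(n-q(\eta))\delta$ to
$\alpha-\eta$, which is therefore a positive root. By the criterion in
\ref{roots}, it is the dimension vector of a simple module if and only if
$q(\eta+\zeta)>q(\eta)$ for all nonzero $\zeta\in\N\Phi^+$. This holds if
$\eta$ is dominant. It fails for $\zeta=\gamma_j$ if $(\eta,\gamma_j)<0$.

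The dimension of $\cR_\eta$ is $2p(\alpha-\eta)$. Finally,
$\cN(\lambda,\alpha-\eta')$ is irreducible and its general point is
simple. Its image in $\cN$, under addition of the remaining summands,
thus lies in the closure of $\cR_{\eta'}$. This image contains $\cR_\eta$
when $\eta-\eta'\in\N\Phi^+$.
\end{proof}

Recall that $\theta_s$ is the smallest nonzero dominant element of
$\Z\Phi_s$. So the leaves of codimension two are the $\cR_{\theta_s}$,
and $\cR_\eta$ lies in the closure of $\cR_{\theta_s}$ whenever
$\eta_s\neq0$.

\subsection{Transverse slices}\label{slices}
The local quiver of \cite[Section 4]{CB2} at a point of $\cR_\eta$ is the
Dynkin diagram of $\Phi$, with dimension vector $(v_j)$, together with
one vertex of dimension $1$. That vertex carries $n-q(\eta)$ loops and is
joined to $\gamma_j$ by $(\eta,\gamma_j)$ edges. By \ref{models}(a) there
is an isomorphism of analytic Poisson germs
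\begin{equation}\label{slice}
\cN\cong\C^{2n-2q(\eta)}\times\prod_s\cZ(\eta_s),
\end{equation}
and it respects representation types. The variety $\cZ(\theta_s)$ is the
Kleinian singularity of type $\Phi_s$. For any dominant $\eta_s\neq0$,
the cone $\cZ(\eta_s)$ has exactly one leaf of codimension two. It
corresponds to $\cR_{\theta_s}$, and its closure is the singular locus.

\begin{lem}
\mbox{}
\begin{enumerate}
\item $\cN$ is simply connected.
\item Let $\eta_s\neq0$. The fundamental group of the smooth locus of
$\cZ(\eta_s)$ is normally generated by the image of the local fundamental
group of the Kleinian singularity along its codimension two leaf.
\end{enumerate}
\end{lem}

\begin{proof}
Our dimension vectors are indivisible, so a generic stability condition
gives symplectic resolutions of $\cN$, of $\cZ(\eta_s)$ and of
$\cN(0,\alpha)=\C^{2n}/\Gamma_n$. A resolution of a cone with log
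terminal singularities is simply connected, \cite{T}. The resolutions of
$\cN$ and $\cN(0,\alpha)$ are diffeomorphic, \cite[Corollary 4.2]{N}.
Since the resolution of $\cN$ has connected fibres, (1) follows.

The resolution of $\cZ(\eta_s)$ is an isomorphism over the smooth locus.
Hence the group in (2) is normally generated by small loops around the
exceptional divisors. Symplectic resolutions are semismall, \cite{Ka}, so
each of these divisors dominates the codimension two leaf. This proves
(2).
\end{proof}

\section{Symplectic reflection algebras}\label{sra}

\subsection{Calogero-Moser spaces}\label{cm}
Let $H_{t,\bc}(G)$ be the symplectic reflection algebra of \cite{EG},
where $\bc$ is a class function on the symplectic reflections in $G$. Let
$e_G\in\C G$ be the averaging idempotent. The Calogero-Moser space
$X_\bc(G)$ is the spectrum of the centre of $H_{0,\bc}(G)$, or
equivalently of $e_GH_{0,\bc}(G)e_G$. Its bracket comes from the
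parameter $t$. We use the following results.
\begin{enumerate}
\item[(a)] $X_\bc(G)$ is irreducible and normal, \cite{EG}. It has
finitely many symplectic leaves and its smooth locus is symplectic,
\cite{BG}.
\item[(b)] For $\bc$ outside a finite union of hyperplanes, $X_\bc(G)$ is
smooth in codimension two. Indeed it is then a fibre of the universal
Poisson deformation of a $\mathbb Q$-factorial terminalisation of $V/G$,
\cite[Section 1]{B}, and that deformation is locally trivial, \cite{Na}.
\item[(c)] $X_\bc(\Gamma_n)\cong\cN(\lambda,\alpha)$ for all
$\bc=(c_1,\underline c)$, by an isomorphism which is Poisson up to a
nonzero scalar, \cite[Theorem 1.4]{M}. Here $c_1$ is the value on
transpositions and $\underline c$ is a class function on
$\Gamma\setminus\{1\}$. At the vertex $k$ of the McKay graph, with
character $\chi_k$,
\[
\lambda_k=-\tfrac12c_1|\Gamma|\,\delta_{k,0}
+\sum_{\gamma\neq1}\underline c(\gamma)\chi_k(\gamma).
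\]
\end{enumerate}
We absorb the scalar in (c) by rescaling the symplectic form.

\subsection{The quotient map}\label{quotient}
Let $G=G_n(\Gamma,\Delta)$ with $n\geq3$. It is normal in $\Gamma_n$, with
abelian quotient $A$. The symplectic reflections in $G$ are the
$\Gamma_n$-conjugates of the transpositions and the nontrivial elements
of the $n$ copies of $\Delta$. Two of them are conjugate in $G$ if and
only if they are conjugate in $\Gamma_n$. So a parameter $\bc$ for $G$
extends by zero to a parameter for $\Gamma_n$.

By the PBW theorem,
$H_{t,\bc}(\Gamma_n)=H_{t,\bc}(G)\otimes_{\C G}\C\Gamma_n$. Hence
multiplication by $e_{\Gamma_n}$ identifies $(e_GH_{t,\bc}(G)e_G)^A$ with
$e_{\Gamma_n}H_{t,\bc}(\Gamma_n)e_{\Gamma_n}$, for all $t$. Writing
$X=X_\bc(G)$, we obtain a finite Poisson map
\[
\pi:X\longrightarrow X/A=\cN .
\]
The action of $A$ is faithful, as one sees on the associated graded ring.
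It preserves the symplectic form on the smooth locus, so its fixed loci
have codimension at least two. By purity of the branch locus, $\pi$ is
\'etale over the smooth locus of $\cN$.

We call $\bc$ \emph{generic} if \ref{cm}(b) and (\ref{generic}) both
hold. The value $c_1$ is unconstrained, and it occurs with nonzero
coefficient in each linear form in (\ref{generic}). So generic parameters
form a dense open set.

\subsection{Proof of Theorem \ref{B}}\label{proofB}
Since $A$ is abelian, all points in a fibre of $\pi$ have the same
stabiliser. The cover is determined near that fibre by its monodromy over
the smooth locus of (\ref{slice}). In particular the stabiliser is
constant along each leaf of $\cN$. Let $A_s$ be the stabiliser over
$\cR_{\theta_s}$.

\medskip\noindent\emph{Codimension two.}
By \ref{cm}(b), $X$ is smooth over a general point of $\cR_{\theta_s}$.
There $\pi$ is the universal cover of the Kleinian singularity, so the
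monodromy identifies the Kleinian group of type $\Phi_s$ with $A_s$. An
abelian subgroup of $\mathrm{SL}(2,\C)$ of finite order is cyclic. Hence
$\Phi_s$ has type $A_{r_s-1}$, where $r_s=|A_s|$.

\medskip\noindent\emph{The singularities.}
Take a point of $\cR_\eta$ and an index $s$ with $\eta_s\neq0$. By Lemma
\ref{slices}(2), the group $H_1(\cZ(\eta_s)^{\mathrm{sm}},\Z)$ is a
quotient of the Kleinian group $\Z/r_s$. The monodromy of $\pi$ factors
through $H_1$ and is injective on the Kleinian group. So $H_1$ maps
isomorphically onto $A_s$. This gives the existence and uniqueness of
$\tZ(\eta_s)$.

The monodromy over the smooth locus of (\ref{slice}) is therefore the
product map $\prod_{\eta_s\neq0}A_s\to A$. A finite normal cover is
determined by its restriction to a dense open set. This proves (2), with
strata $\pi^{-1}(\cR_\eta)$. It also shows that the stabiliser over
$\cR_\eta$ is $\langle A_s:\eta_s\neq0\rangle$.

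Let $A'$ be the subgroup generated by all the $A_s$. It contains every
stabiliser, so $X/A'\to\cN$ is a connected \'etale cover. By Lemma
\ref{slices}(1) we get $A'=A$. This proves (1).

\medskip\noindent\emph{The leaves.}
We claim that the vertex of $\tZ(\eta_s)$ is a leaf unless
$\eta_s=\theta_s$, in which case $\tZ(\eta_s)=\C^2$. The group $A_s$
fixes every point over the singular locus of $\cZ(\eta_s)$. Note also
that no symplectic submanifold of positive dimension of a leaf can pass
through the vertex and be fixed pointwise by $A_s$. Otherwise averaging
would give invariant functions whose bracket is nonzero at the vertex,
whereas the vertex of $\cZ(\eta_s)$ is a leaf.

If the vertex of $\tZ(\eta_s)$ is singular, then the leaf through it is
fixed pointwise, and so is a point. If the vertex is smooth, then the
fixed locus of $A_s$ is a symplectic submanifold of codimension two. It
must be a point, so $q(\eta_s)=1$. This proves the claim.

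It follows that the rank of the bracket on $\pi^{-1}(\cR_\eta)$ is
$\dim\cR_\eta+2k$. Here $k$ counts the indices $s$ such that
$\eta_s=\theta_s$ and $N_\eta$ projects trivially to $A_s$. Thus $k=0$
exactly when $\eta$ is essential. In that case the local model shows that
each component of the stratum is open in a leaf. Conversely, any leaf has
a dense open subset contained in one stratum. Its dimension is then at
most that of the stratum, which forces $k=0$.

It remains to count components. If $q(\eta)=n$ then $\cR_\eta$ is a
point, and we have computed the stabiliser. Suppose that $q(\eta)<n$. The
group $A$ permutes the irreducible components of
$\pi^{-1}(\overline{\cR_\eta})$ transitively. Let $Y$ be one of them. If
$\eta_s\neq0$ then $A_s$ fixes $Y$ pointwise. If $\eta_s=0$ then
$q(\eta+\theta_s)\leq n$, and $Y$ contains a point over
$\cR_{\eta+\theta_s}$. In the local model at that point,
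$\pi^{-1}(\overline{\cR_\eta})$ is the image of
$\C^{2n-2q(\eta)-2}\times\tZ(\theta_s)$, which is irreducible. So $Y$ is
the only component through the point. As $A_s$ fixes the point, it
preserves $Y$. By (1) the whole of $A$ preserves $Y$, and the stratum is
irreducible.
\qed

\subsection{Proof of Theorem \ref{A}}\label{proofA}
For wreath products, (1) implies (2) by \ref{cm}(c). For $S_{n+1}$ and
$\bc\neq0$ the space is the Kazhdan-Kostant-Sternberg reduction of pairs
of traceless matrices, \cite{EG}. For $\bc=0$ it is the reduction of $V$
by a finite group. Clearly (2) implies (3).

Suppose that (1) fails. Then $G=G_n(\Gamma,\Delta)$ with $A\neq1$ and
$n\geq9$. Let $\bc$ be generic. By Theorem \ref{B}(1), $\Phi$ has at
least one component $\Phi_s$, say of type $A_{r-1}$. The weight
$\eta=3\theta_s$ is dominant, $q(\eta)=9\leq n$ and $N_\eta=1$. So
$X_\bc(G)$ has a point at which it is Poisson isomorphic to
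\[
\C^{2n-18}\times\tZ(3\theta_s).
\]
The cover $\tZ(3\theta_s)$ restricts to a connected \'etale cover of
$\cZ^\circ$ of degree $r$. It is normal, so it equals the variety $\mx B$
of \ref{chain}. By Proposition \ref{bad}, $X_\bc(G)$ is not of reduction
type at this point. This holds on a dense open set of parameters, so (3)
fails.
\qed

\section{Calogero-Moser systems}\label{systems}

\subsection{}\label{setup}
We now prove Theorem \ref{C}. Let $W$ be one of the groups listed there,
and let $\ell$ be its rank. All reflections in $W$ are conjugate, so
$\bc$ is a number. Over the regular part of $\h/W$, the Dunkl embedding
identifies $X_\bc(W)$ with $T^*\h^{\mathrm{reg}}/W$. Under this
identification
\begin{equation}\label{ham}
\mathsf H=(p,p)+\kappa\,\bc^2\sum_{\beta>0}\frac{(\beta,\beta)}{\beta(x)^2},
\end{equation}
where the sum is over positive roots and $\kappa\neq0$ is a normalising
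constant, \cite[Section 4]{EG}.

Suppose that $(K,U,S)$ gives a Kazhdan-Kostant-Sternberg construction.
Let $\mu_U$ and $\mu_S$ be the moment maps of $T^*U$ and $S$. Let $N$ be
the kernel of the action on $U$, and put $\bar K=K/N$, with Lie algebra
$\bar{\mathfrak k}$.

\subsection{Polar representations}\label{polar}

\begin{lem}
One of the following holds.
\begin{enumerate}
\item $\bar{\mathfrak k}$ is semisimple or zero, and the generic
stabiliser of $\bar K$ on $U$ is finite.
\item $\bar{\mathfrak k}$ is simple of type $D$ or $E$ and rank $\ell$,
and $U$ is its adjoint representation.
\end{enumerate}
\end{lem}

\begin{proof}
For invariant functions $f,f'$ on $U$ or on $\h$, the double bracket
$\{f,\{\mathsf H,f'\}\}$ is a fixed nonzero multiple of $(df,df')$. So
the isomorphism $U\git K\cong\h/W$ preserves the quotient metrics on
dense open sets, and the metric on $U\git K$ is flat.

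Choose a maximal compact subgroup $K_0\subset K$ and a $K_0$-stable
Euclidean real form $U_0$ of $U$. The principal part of $U_0/K_0$ is then
flat. By O'Neill's formula the distribution normal to the principal
orbits is integrable. Hence the representation is polar, \cite{HLO}: some
linear subspace $\mathfrak a$ meets every orbit, and does so
orthogonally. Restriction gives $\C[U]^K=\C[\mathfrak a]^{W'}$ for a
finite orthogonal group $W'$. This is a polynomial ring with the degrees
of $W$. So $W'$ is an irreducible reflection group of the same type as
$W$.

By Dadok's theorem \cite{Da}, the identity component $K_0^\circ$ has the
same orbits as the isotropy representation of a symmetric space. The Weyl
group of that space is a normal subgroup of $W'$ generated by
reflections, so it is trivial or equal to $W'$. If it is trivial then
$\bar{\mathfrak k}=0$.

Otherwise $W$ is crystallographic, and so has type $D$ or $E$. The
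representation of $K_0^\circ$ is irreducible, because it has only one
quadratic invariant. In rank at least four, an irreducible polar
representation which is not itself an isotropy representation has Weyl
group of type $B$, \cite{EH}. So ours is an isotropy representation. By
Cartan's classification, a symmetric space with Weyl group $D_n$
($n\geq4$) or $E_n$ is split or of group type. In the split case the
generic stabiliser is finite and $\bar{\mathfrak k}$ is
$\so_n\oplus\so_n$, $\fsp_8$, $\fsl_8$ or $\so_{16}$, which gives (1).
The group case is (2).
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We claim that $\mu_S$ vanishes at some point of $S$. Put
$S'=\mu_S^{-1}(\bar{\mathfrak k}^*)\git N$. This is an affine
$\bar K$-variety, and $\mu_S$ induces an equivariant map
$\nu:S'\to\bar{\mathfrak k}^*$.

Let $u\in U$ be generic. Let $Z\subset\bar K$ be its stabiliser, with Lie
algebra $\mathfrak z$. The orbit of $u$ is a whole fibre of
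$U\to U\git K$. The linear map $\mu_U(u,-)$ has image
$\mathfrak z^\perp$, and its kernel is a trivial $Z$-module of dimension
$\ell$. So the fibre of the reduction over the image of $u$ is
\[
\C^\ell\times\big(\nu^{-1}(\mathfrak z^\perp)\git Z\big).
\]
This is also a general fibre of $X_\bc(W)\to\h/W$, which has dimension
$\ell$. Hence $\nu^{-1}(\mathfrak z^\perp)\git Z^\circ$ is finite and
nonempty.

Let $S_1$ be an irreducible component of $S'$ which meets
$\nu^{-1}(\mathfrak z^\perp)$. Then $\dim Z$ functions cut out a nonempty
finite subset of $S_1\git Z^\circ$, and so
$\dim S_1\git Z^\circ\leq\dim Z$.

In case (1) of Lemma \ref{polar} it follows that $S_1$ is a point. Its
image under $\nu$ is $\bar{\mathfrak k}$-invariant, and so is zero.

In case (2), $Z^\circ$ is a maximal torus. Its weights on the domain
$\C[S_1]$ form a monoid stable under the Weyl group. The sum over a Weyl
orbit is zero, so this monoid is a group. Hence every invariant rational
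function is a ratio of invariant regular functions, and
$\dim S_1\git Z^\circ\geq\dim S_1-\ell$. Thus $\dim S_1\leq2\ell$. A
nonzero coadjoint orbit has dimension at least $2h-2$, where $h$ is the
Coxeter number. In the types under consideration $h>\ell+1$. Since
$\nu(S_1)$ is a union of orbits, $\nu(S_1)=0$. This proves the claim.

Choose $s\in S$ with $\mu_S(s)=0$. For every $u\in U$, the triple
$(u,0,s)\in T^*U\times S$ defines a point of the reduction. At this point
$\mathsf H$ vanishes, and so does $\{\mathsf H,f\}$ for each
$f\in\C[U]^K$. In the coordinates of (\ref{ham}) the second condition
says that $p=0$. The first then says that the potential vanishes at the
image of $u$. As $u$ was arbitrary, $\bc=0$.
\qed

\section{Examples}\label{examples}

\subsection{The groups $G(m,p,n)$}
Let $\Gamma$ be cyclic of order $m$, and let $\Delta$ have index
$p\geq2$. The part of $\lambda$ which comes from $\underline c$ is
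periodic with period $m/p$, and its sum over a period is zero. For
general $\bc$, the system $\Phi$ thus consists of $m/p$ copies of
$A_{p-1}$, and every $A_s$ equals $A$. The only inessential weights are
the $\theta_s$. By Theorem \ref{B}, for $n\geq3$ the leaves are in
bijection with the dominant $\eta\in\Z\Phi$ such that $q(\eta)\leq n$ and
$q(\eta)\neq1$.

\subsection{The Weyl group of type $D$}\label{typeD}
Take $m=p=2$ and $n\geq4$. Every $\bc\neq0$ is generic. The strata are
indexed by $\eta=k\theta$ with $k^2\leq n$, and $\cZ(k\theta)$ is the
variety of square zero matrices in $\fsl_{2k}$.

\begin{prop}
For $\bc\neq0$, the space $X_\bc(D_n)$ is locally of reduction type if
and only if $n\leq8$.
\end{prop}

\begin{proof}
The case $n\geq9$ is in \ref{proofA}. If $n\leq8$ then $k\leq2$, and the
only singular slice is $\tZ(2\theta)$. Under $\fsl_4\cong\so_6$, the
variety $\cZ(2\theta)$ is the closure of the nilpotent orbit
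$(3,1,1,1)$. Its double cover is the closure of the minimal orbit in
$\so_7$, \cite{BK}. This is the reduction of $\C^2\otimes\C^7$ by
$\mathrm{SL}(2,\C)$.
\end{proof}

Thus $D_8$ satisfies condition (3) of Theorem \ref{A} but not condition
(1).

\subsection{Dihedral groups}
Theorem \ref{criterion} also applies in small dimension. Let $d\geq5$,
and let $\mathcal Y(d)$ be the four-dimensional isolated singularity of
\cite{BBFJLS}. It is an open subset of the blow-up of the quotient of
$\C^4$ by the dihedral group of order $2d$ along its singular locus. By
\cite[Section 2]{BBFJLS}, its coordinate ring is generated by a copy of
$\fsl_2$ in degree two and a simple $\fsl_2$-module with basis
$b_0,\dots,b_d$ in degree $d-2$. One of the relations is
$b_1^2-b_0b_2=u^{d-2}$, where $0\neq u\in\fsl_2$.

\begin{prop}
If $d\geq5$ is odd, then $\mathcal Y(d)$ is not of reduction type at its
vertex.
\end{prop}

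\begin{proof}
Suppose otherwise, and apply Theorem \ref{criterion}. The algebra
$\fsl_2$ comes from a summand $\gl_2$, $\fsp_2$, $\so_3$ or $\so_4$ of
$\f$. In the last two cases the highest weight $\chi$ of the span of the
$b_i$ has a coordinate $\pm d/2$, so it is not integral. In the first two
cases $|\chi|\geq d$, so $v(b_i)\geq d$ for all $i$. Then
$2d-4=v(u^{d-2})\geq2d$, a contradiction.
\end{proof}

\end{document}
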